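# Learning the graph of a nonstationary time series, with and without local stationarity

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonstationary graphical model (NonStGM) of Basu and Subba Rao records which components of a multivariate time series are conditionally dependent, and which of these dependencies change over time. We determine how strong these features must be if they are to be recovered from one Gaussian trajectory of length $n$. The dimension $p$ may grow exponentially in a power of $n$.

Let $s\in[0,1]$ be the Hölder regularity in time of the inverse covariance. For sparse models of finite order and $s\ge1/4$, we recover the whole labelled graph at the minimax threshold $(\sqrt{\log p}/n)^{2s/(4s+1)}$. This is faster than the rate at which its coefficients can be estimated. For $s<1/4$ the problem splits. Up to logarithms, the threshold is $n^{-1/4}$ for conditional stationarity of a node, $n^{-(1+4s)/8}$ for the subnetwork where the nonstationarity originates, and $n^{-s}$ for the edges.

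In particular, local stationarity is not needed to locate the source of nonstationarity. Under arbitrary time variation, with infinitely many lags and no bound on the degree, a polynomial-time procedure finds it at the optimal threshold $(\log p/n)^{1/8}$. Under the same conditions no procedure can recover the edges inside the source.

## 1 Introduction

In a large nonstationary system, a few components may change their behaviour while the others merely respond to them. Marginal tests of stationarity cannot separate the two kinds. Basu and Subba Rao (2023), hereafter BSR, introduced a graph that does. Its edges are the nonzero blocks of the inverse covariance operator, and an edge or self-loop is dashed if its block is not Toeplitz. One of their motivations was to search for the small subnetwork from which the nonstationarity spreads.

BSR developed the population theory of this graph. They conjectured that, under local stationarity, it can be learned by node-wise regression of discrete Fourier transforms, and they left a statistical theory of estimation and inference to future work. Two questions therefore arise. How weak a feature of the graph can be learned from one trajectory? And since the graph is defined without local stationarity, is that assumption needed to learn it?

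We answer both questions for Gaussian time series. Apart from logarithms, the smallest recoverable signal depends on the time regularity $s$ as follows.

| Target | $s=0$ (arbitrary variation) | $0<s<1/4$ | $1/4\le s\le1$ |
|---|---|---|---|
| Conditionally nonstationary nodes | $n^{-1/4}$ | $n^{-1/4}$ | $n^{-2s/(4s+1)}$ |
| Source subnetwork | $n^{-1/8}$ | $n^{-(1+4s)/8}$ | $n^{-2s/(4s+1)}$ |
| Whole labelled graph | not learnable | $n^{-s}$ | $n^{-2s/(4s+1)}$ |

The following example shows the obstruction behind the last row.

**Toy Example.** Draw independent uniform angles $\varphi_1,\dots,\varphi_n$ and fix $0<\beta\le 1/8$. Given the angles, consider two bivariate Gaussian series, independent over time, with covariances
$$
\Sigma_t=I_2+\beta\begin{pmatrix}-\cos\varphi_t&\sin\varphi_t\\ \sin\varphi_t&\cos\varphi_t\end{pmatrix}
\qquad\text{and}\qquad \Sigma_t=(1+\beta\cos\varphi_t)I_2 .
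$$
The first has a strong time-varying edge and the second has no edge. Yet for every vector $z$, the variable $z'\Sigma_tz$ has the same law in both models. With the angles unobserved, the two samples therefore have the same distribution, for every $n$.

Both nodes in this example are nonstationary, and that can be detected. A second-order version of the same cancellation hides a nonstationary node behind its neighbour, and it produces the exponent $1/8$.

Section 2 sets up the problem and states the main theorem. Section 3 gives the procedures that need no smoothness, and Section 4 estimates the whole graph under local stationarity. Section 5 contains the lower bounds. Our procedures work in the time domain, and we do not analyse the particular Fourier regression of BSR. Proofs are in the Appendix.

**Background.**

*Time-varying networks.* NonStGM extends the stationary graph of Dahlhaus (2000). Krampe and Subba Rao (2024) study the decay and smoothness of its inverse covariance operator. Smoothly varying precision matrices of single-time marginals are estimated by Zhou, Lafferty and Wasserman (2010) and Xu, Chen and Wu (2020), and Lu, Kolar and Liu (2018) test their edges uniformly in time. Ding and Zhou (2020) treat the precision matrix of a univariate locally stationary series. More recently, Bodelet et al. (2026) give local inference for high-dimensional time-varying regressions, and Jiménez-Varón, Knight and Nunes (2026) estimate wavelet partial coherence on a known graph. Huang et al. (2020) search for changing mechanisms in causal graphs.

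We know of no earlier recovery guarantee or lower bound for the NonStGM graph. Thresholding local estimates gives at best the estimation rate $n^{-s/(2s+1)}$. For Lipschitz coefficients this is $n^{-1/3}$, against our $n^{-2/5}$, and for $s=0$ it gives nothing.

*Testing and mixtures.* The exponent $2s/(4s+1)$ and the random-sign prior are classical (Ingster and Suslina, 2003). The closest result to ours is that of Kotekal and Kundu (2023), who test constancy of a scalar variance profile. They show that Gaussianity permits testing without smoothness, and their exponents are those of our first row. The second and third rows arise from interaction between nodes and have no counterpart in that scalar problem. Non-identifiability of infinite normal mixtures goes back to Teicher (1960). For slow rates caused by differential identities of the Gaussian density, see Ho and Nguyen (2016).

## 2 The network and the limits of learning it

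### 2.1 Definitions and notation

Let $\{X_t^{(a)};\,t\in\mathbb Z,\ 1\le a\le p\}$, with $p\ge2$, have covariance operator $C$ and inverse $D=(D_{a,b})$. We observe the series at $t=1,\dots,n$.

**Definition 2.1.** Following BSR, the labelled graph $\mathcal G$ has an edge $(a,b)$ if $D_{a,b}\neq0$. An edge, or a self-loop when $a=b$, is *dashed* if $D_{a,b}$ is not Toeplitz. We put
$$
\mathcal L=\{a: D_{a,a}\text{ is not Toeplitz}\},\qquad 
\mathcal S=\{a: D_{a,b}\text{ is not Toeplitz for some }b\}.
$$

Thus $\mathcal L$ is the set of conditionally nonstationary nodes. The *source set* $\mathcal S\supseteq\mathcal L$ consists of the nodes touched by a dashed line. A node lies outside $\mathcal S$ exactly when the regression of $X_t^{(a)}$ on all other variables, including its error variance, is the same at all times.

Write $\theta_{ab,j}(t)=[D_{a,b}]_{t,t+j}$, and let $\theta_a(t)$ be the array of these numbers indexed by $(b,j)$. For any such array $u$, put $u\cdot X_t=\sum_{b,j}u_{b,j}X^{(b)}_{t+j}$. The variables $Y_t^{(a)}=\theta_a(t)\cdot X_t$ satisfy
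$$
\operatorname{Cov}(Y_t^{(a)},X_{t'}^{(b)})=1\{(a,t)=(b,t')\},\qquad 
\operatorname{Cov}(Y_t^{(a)},Y_{t'}^{(b)})=[D_{a,b}]_{t,t'}. \tag{2.1}
$$

Let $\operatorname{rms}(f)$ and $\operatorname{sd}(f)$ be the root mean square and standard deviation of $f(1),\dots,f(n)$. We measure the weight of an edge, the variation of an edge or loop, and the variation at a node by
$$
W_{ab}=\sup_j\operatorname{rms}(\theta_{ab,j}),\qquad V_{ab}=\sup_j\operatorname{sd}(\theta_{ab,j}),\qquad V_a=\max_bV_{ab}.
$$

### 2.2 Assumptions

**Assumption 2.1.** The series is centred Gaussian and $M^{-1}I\le C\le MI$.

**Assumption 2.2.** For every $a$, $t$ and $\ell\ge1$,
$$
\sum_{b,j}\sup_{t'}|\theta_{ab,j}(t')|\le K,\qquad \sum_b\sum_{|j|>\ell}|\theta_{ab,j}(t)|\le\tau(\ell),
$$
where $\tau$ is a fixed nonincreasing function with $\tau(\ell)=O(\ell^{-1/2})$.

**Assumption 2.3.** For every $a,t,t'$ we have $\|\theta_a(t)-\theta_a(t')\|_1\le2K(|t-t'|/n)^s$.

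**Assumption 2.4.** Every node has at most $d$ neighbours, where $d\ge1$.

We take $M,K\ge2$. For $s=0$, Assumption 2.3 follows from Assumption 2.2 and so imposes nothing. The series has *order* $L$ if $\tau(\ell)=0$ for $\ell\ge L$. The operator $D$ of a time-varying VAR($L$) model is banded in this way.

**Remark 2.1.** For fixed $p$ and Gaussian series, the conditions of BSR imply ours. Their Assumptions 2.1 and 4.1, with decay exponent $\kappa\ge3/2$, give Assumptions 2.1 and 2.2 with $\tau(\ell)=O(\ell^{-\kappa})$. Their local stationarity condition, Assumption 4.2, gives Assumption 2.3 with $s=1$.

Throughout,
$$\lambda=\log(np),\qquad \eta=(\lambda/n)^{1/2}.$$
We assume that $n$ is large and $\lambda\le n^{c_0}$, where $c_0>0$ is small and depends only on $s$. The symbol $\lesssim$ hides constants depending on $M,K,\tau,s$, and also on $d,L$ when these are declared fixed. In each procedure, $A$ is a sufficiently large constant of the same kind. "With high probability" means with probability at least $1-1/n$.

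### 2.3 The minimax thresholds

We call a series *$\rho$-separated*

- for $\mathcal L$, if $V_{aa}\ge\rho$ for all $a\in\mathcal L$;
- for $\mathcal S$, if $V_a\ge\rho$ for all $a\in\mathcal S$;
- for $\mathcal G$, if $W_{ab}\ge\rho$ for every edge and $V_{ab}\ge\rho$ for every dashed edge or loop.

Define
$$
\begin{array}{c|ccc}
&\rho_{\mathcal L}(x)&\rho_{\mathcal S}(x)&\rho_{\mathcal G}(x)\\ \hline
0\le s<\tfrac14&(x/n)^{1/4}&(x/n)^{1/8}\,n^{-s/2}&n^{-s}\\[2pt]
\tfrac14\le s\le1&(\sqrt x/n)^{\frac{2s}{4s+1}}&(\sqrt x/n)^{\frac{2s}{4s+1}}&(\sqrt x/n)^{\frac{2s}{4s+1}}
\end{array}
$$

**Theorem 2.1.** Fix $s\in[0,1]$ and $d,L\ge1$, and consider the series of order $L$ that satisfy Assumptions 2.1–2.4. There are constants $c_1,C_1>0$ such that, for each target $\mathcal T\in\{\mathcal L,\mathcal S,\mathcal G\}$, the following hold.

(i) One estimator equals $\mathcal T$ with high probability for every series that is $C_1\rho_{\mathcal T}(\lambda)$-separated for $\mathcal T$. For $\mathcal T=\mathcal L$ and $s<1/4$, replace $C_1$ by $(\log n)^{C_1}$.

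(ii) Every estimator differs from $\mathcal T$ with probability at least $2/5$ for some series that is $c_1\rho_{\mathcal T}(\log p)$-separated for $\mathcal T$.

**PROOF** See Appendix D. □

If $p$ is at least a fixed positive power of $n$, then $\lambda\asymp\log p$. The bounds then match up to constants, apart from the one logarithmic factor stated in (i). For smaller $p$ they match up to powers of $\log n$. For $s=0$ and $\mathcal T=\mathcal G$, the content of the theorem is (ii): edges of constant weight cannot be recovered from any amount of data.

The upper bounds below are stronger than (i). They exclude false discoveries without any separation, and the main ones allow infinitely many lags and growing degree.

## 3 Learning without local stationarity

### 3.1 Node-wise regression and the source set

As in Meinshausen and Bühlmann (2006), we regress each node on everything else. Here the regressors include the past and the future, and the coefficients are held constant over time.

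Let $N=\lfloor\sqrt n\rfloor$, and let $\langle\cdot\rangle$ denote the average over $N<t\le n-N$. Let $\widehat u_a$ minimise $\langle(u\cdot X_t)^2\rangle$ over
$$
\mathcal U_a=\{u:\ u_{a,0}=1,\ \|u\|_1\le KM,\ u_{b,j}=0\text{ for }|j|>N\}.
$$
With the residuals $Z_t=\widehat u_a\cdot X_t$, compute
$$
T_a=\langle Z_t^4\rangle-3\langle Z_t^2\rangle^2,\qquad 
T_{a;b,j}=\big\langle Z_t^2(X_{t+j}^{(b)})^2\big\rangle-\langle Z_t^2\rangle\big\langle(X_{t+j}^{(b)})^2\big\rangle
$$
for $|j|\le N$ and $(b,j)\ne(a,0)$. Put $a$ in $\widehat{\mathcal S}$ if any of these statistics exceeds $A\eta$ in absolute value.

The first statistic measures kurtosis, and the others are heteroskedasticity statistics of the type introduced by White (1980). The procedure solves $p$ convex programs and uses neither $s$ nor $d$.

**Theorem 3.1.** Suppose Assumptions 2.1 and 2.2 hold. With high probability, the following hold simultaneously.

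(i) $\widehat{\mathcal S}\subseteq\mathcal S$. Moreover, for every $a\notin\mathcal S$, the constant row $\theta_a$ satisfies $\|\widehat u_a/\langle Z_t^2\rangle-\theta_a\|_2\lesssim(\lambda/n)^{1/4}$.

(ii) Every $a\notin\widehat{\mathcal S}$ has $V_a\lesssim(\lambda/n)^{1/8}$.

(iii) If Assumptions 2.3 and 2.4 also hold, then for every $a\notin\widehat{\mathcal S}$ and every $\ell\ge1$ with $d\ell\le n^{1/3}$,
$$
V_a\lesssim(\lambda/n)^{1/8}(d\ell/n)^{s/2}+(\lambda/n)^{1/4}+\tau(\ell).
$$

**PROOF** See Appendix B. □

The series used for the lower bounds belong to every class we consider. So for $p$ at least a power of $n$, the threshold $(\log p/n)^{1/8}$ is optimal over the whole class defined by Assumptions 2.1 and 2.2. For finite order and bounded degree, part (iii) shows that the same procedure is optimal for every $s<1/4$. Part (i) also recovers every edge of weight $\gg(\lambda/n)^{1/4}$ that has an endpoint outside $\mathcal S$. Under arbitrary time variation, only edges inside the source set are lost.

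The exponent has a short explanation. Let $v$ be the variance of the residual, $w$ the variance of a regressor and $c$ their covariance, all viewed as functions of time. The two statistics estimate $3\operatorname{var}(v)$ and $\operatorname{cov}(v,w)+2\langle c^2\rangle$, each with error $\eta$. If both are small, the first gives $\operatorname{sd}(v)\lesssim\eta^{1/2}$. The second then gives only $\langle c^2\rangle\lesssim\eta^{1/2}$.

**Remark 3.1.** A distributional assumption is unavoidable when $s=0$, as Kotekal and Kundu (2023) observed for variances. A Gaussian series with independently drawn covariances is, unconditionally, an i.i.d. non-Gaussian series.

### 3.2 Conditional stationarity of a node

The set $\mathcal L$ can be learned at a faster rate than $\mathcal S$. If we condition on the neighbouring variables being zero, the time-varying edges drop out and only $D_{a,a}$ remains. We do not know the neighbours, so we search over candidate sets, in the manner of Bresler, Mossel and Sly (2013).

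Fix $d$ and $L$. Take a set of nodes $B\ni a$ with $|B|\le2d+1$ and a lag $1\le j\le L$. Put $x_t=X_t^{(a)}$ and $y_t=X^{(a)}_{t+j}$. Let $R_t$ collect the remaining variables $X^{(b)}_{t+l}$ with $b\in B$ and $|l|\le2L$. Its dimension is at most $k_0=(2d+1)(4L+1)$. With sums over $2L<t\le n-2L$, define
$$
\widehat E[g]=\frac{\sum_t\Omega_t\,g(x_t,y_t)}{\sum_t\Omega_t},\qquad \Omega_t=\prod_i\frac{\sin(R_{t,i}\log n)}{\pi R_{t,i}}.
$$
Let $T_a(B)$ be the largest absolute value, over $j$, of
$$
\widehat E[x^4]-3\widehat E[x^2]^2,\qquad \widehat E[y^4]-3\widehat E[y^2]^2,\qquad 
\widehat E[x^2y^2]-\widehat E[x^2]\widehat E[y^2]-2\widehat E[xy]^2. \tag{3.1}
$$
With $\eta'=(\log n)^{k_0+2}\eta$, set
$$
\widehat{\mathcal L}=\Big\{a:\ \min_{|B_0|\le d}\ \max_{|B_1|\le d}T_a(\{a\}\cup B_0\cup B_1)>A\eta'\Big\}.
$$
This takes $np^{O(d)}$ operations.

**Theorem 3.2.** Suppose Assumptions 2.1, 2.2 and 2.4 hold and the series has order $L$, with $d,L$ fixed. With high probability, $\widehat{\mathcal L}\subseteq\mathcal L$, and every $a\notin\widehat{\mathcal L}$ has
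$$V_{aa}\lesssim(\log n)^{k_0/2+1}(\lambda/n)^{1/4}.$$

**PROOF** See Appendix B. □

## 4 Learning the whole network under local stationarity

### 4.1 The estimator

Now let $s>0$. We estimate the functionals $W_{ab}$ and $V_{ab}$ directly, using two time scales. A pilot estimator of $D$ works at the scale
$$H=n(\lambda/n)^{1/(2s+1)},$$
and a quadratic statistic works at an integer scale $1\le h\le H$. Put $\varepsilon=(H/n)^s+\tau(h)$.

Divide time into $m=\lfloor n/(11h)\rfloor$ consecutive cells of length $11h$. Split cell $r$ into blocks $I_{r,1},\dots,I_{r,11}$ of length $h$.

*Pilot.* Let $U_t=(X^{(b)}_{t+j};\,b\le p,\,|j|\le h)$. For each $r$, choose $\lceil H/h\rceil$ consecutive cells that include cell $r$. Let $\widehat\Sigma_r$ be the average of $U_tU_t'$ over the second blocks of these cells. As in Cai, Liu and Luo (2011), define
$$
\widehat u_{a,r}\in\arg\min\{\|u\|_1:\ \|\widehat\Sigma_ru-\mathbf 1_a\|_\infty\le A\varepsilon\},
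$$
where $\mathbf 1_a$ is the unit vector at $(a,0)$. We take $\widehat u_{a,r}=0$ if the constraint is infeasible. The pilot uses only blocks 1–3 of each cell.

*Debiasing.* For $t$ in blocks 4–10 of cell $r$, put $\widehat Y^{(a)}_t=\widehat u_{a,r}\cdot X_t$. For $|j|\le h$ and $t\in I_{r,5}\cup I_{r,9}$, form
$$
\xi_t=[\widehat u_{a,r}]_{b,j}+[\widehat u_{b,r}]_{a,-j}-\widehat Y_t^{(a)}\widehat Y^{(b)}_{t+j}.
$$
This is a single-observation version of the correction of Janková and van de Geer (2015). Let $\bar\xi_r$ and $\bar\xi_r'$ be its averages over $I_{r,5}$ and $I_{r,9}$.

*Weights.* Define
$$
Q_{ab,j}=\frac1m\sum_r\bar\xi_r\bar\xi_r',\qquad 
Q^\circ_{ab,j}=Q_{ab,j}-\Big(\frac1m\sum_r\bar\xi_r\Big)\Big(\frac1m\sum_r\bar\xi'_r\Big),
$$
and
$$
\widehat W_{ab}=\max_{|j|\le h}(Q_{ab,j})_+^{1/2},\qquad \widehat V_{ab}=\max_{|j|\le h}(Q^\circ_{ab,j})_+^{1/2}.
$$

### 4.2 Rates of recovery

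The training and test blocks are interleaved and strongly dependent. This does no harm, because by (2.1) the variables $Y_t^{(a)}$ on the test blocks are exactly independent of all the training data.

**Theorem 4.1.** Suppose Assumptions 2.1–2.4 hold with $0<s\le1$. Put
$$
\Delta=\min_{\ell\ge1}\{d\ell\varepsilon+\tau(\ell)\},\qquad 
\rho(h)=\Big(\frac hn\Big)^s+\Big(\frac\lambda{nh}\Big)^{1/4}+\tau(h)+\lambda\Delta^2 .
$$
If $\rho(h)\le1$, then with high probability
$$
\max_{a,b}\big(|\widehat W_{ab}-W_{ab}|+|\widehat V_{ab}-V_{ab}|\big)\lesssim\rho(h).
$$

**PROOF** See Appendix C. □

The theorem gives simultaneous confidence intervals for all the weights. Thresholding the estimates at a large multiple of $\rho(h)$ produces no false edge and no false dashed line. It finds every feature whose strength exceeds twice the threshold.

**Corollary 4.1.** Let $h_*=(n^{4s-1}\lambda)^{1/(4s+1)}$ and $d\le n^{c_0}$.

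(i) If the series has fixed order $L$ and $h=\max(L,\lceil h_*\rceil)$, then
$$\rho(h)\lesssim n^{-s}+(\sqrt\lambda/n)^{2s/(4s+1)}.$$

(ii) If $s=1$, $\tau(\ell)=O(\ell^{-\kappa})$ with $\kappa>3/2$, and $h=\lceil h_*\rceil$, then $\rho(h)\lesssim(\sqrt\lambda/n)^{2/5}$. Here $c_0$ also depends on $\kappa$. For $\kappa=3/2$ and fixed $d$, we have $\rho(h)\lesssim\lambda^{7/5}n^{-2/5}$.

**PROOF** See Appendix C. □

By Remark 2.1, part (ii) covers every Gaussian series that satisfies the assumptions of BSR.

## 5 Lower bounds

All the lower bounds for $s<1/4$ come from one family that contains the Toy Example. For $|\alpha|,\beta,\gamma\in[0,1/8]$, let
$$
\Sigma(\varphi)=\begin{pmatrix}1-\alpha\cos\varphi&\gamma\sin\varphi\\ \gamma\sin\varphi&1+\beta\cos\varphi\end{pmatrix}. \tag{5.1}
$$
Let $P(\alpha,\beta,\gamma)$ be the mixture of $N(0,\Sigma(\varphi))$ over a uniform angle $\varphi$.

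**Lemma 5.1.**

(i) $P(\beta,\beta,\beta)=P(-\beta,\beta,0)$.

(ii) For $\alpha\ge0$,
$$\chi^2\big(P(\alpha,\beta,\sqrt{\alpha\beta/2})\,\big\|\,P(0,\beta,0)\big)\le4\alpha^4.$$

**PROOF** See Appendix D. □

In (ii), an edge of size $\sqrt{\alpha\beta/2}$ is present, but the divergence depends only on $\alpha$. Assumption 2.3 allows a fresh angle at every time point if $\beta\asymp n^{-s}$. The data cannot detect $\alpha\asymp(\log p/n)^{1/4}$. The geometric mean of these two numbers is $\rho_{\mathcal S}$.

## Conclusion

For sparse Gaussian models of finite order, the limits of learning the NonStGM graph are described by three thresholds, which merge at regularity $1/4$. Local stationarity is needed to recover the edges between nonstationary components. It is not needed to locate the source of nonstationarity or to decide whether a node is conditionally stationary.

Several questions remain open. The threshold for $\mathcal L$ has a logarithmic gap when $s<1/4$. For small positive $s$, we have shown that our upper bounds are sharp only for finite order. The tuning constants depend on the class, and we have given no data-driven calibration. Finally, we expect Theorem 4.1 to extend beyond Gaussian series, but we have not proved this.

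## References

Basu, S. and Subba Rao, S. (2023). Graphical models for nonstationary time series. *Ann. Statist.* 51, 1453–1483. Assumption numbers refer to arXiv:2109.08709.

Bodelet, J., La Vecchia, D., Lederer, J. and Chén, O. Y. (2026). Local inference for high-dimensional time series. arXiv:2611.09676.

Bresler, G., Mossel, E. and Sly, A. (2013). Reconstruction of Markov random fields from samples: some observations and algorithms. *SIAM J. Comput.* 42.

Cai, T., Liu, W. and Luo, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. *J. Amer. Statist. Assoc.* 106.

Dahlhaus, R. (2000). Graphical interaction models for multivariate time series. *Metrika* 51.

Ding, X. and Zhou, Z. (2020). Estimation and inference for precision matrices of nonstationary time series. *Ann. Statist.* 48.

Ho, N. and Nguyen, X. (2016). Convergence rates of parameter estimation for some weakly identifiable finite mixtures. *Ann. Statist.* 44.

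Huang, B., Zhang, K., Zhang, J., Ramsey, J., Sanchez-Romero, R., Glymour, C. and Schölkopf, B. (2020). Causal discovery from heterogeneous/nonstationary data. *J. Mach. Learn. Res.* 21.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

Janková, J. and van de Geer, S. (2015). Confidence intervals for high-dimensional inverse covariance estimation. *Electron. J. Stat.* 9.

Jiménez-Varón, C. F., Knight, M. I. and Nunes, M. A. (2026). Multiscale dynamic dependence estimation over networks. arXiv:2606.30399.

Kotekal, S. and Kundu, S. (2023). Optimal heteroskedasticity testing in nonparametric regression. arXiv:2310.12424.

Krampe, J. and Subba Rao, S. (2024). Inverse covariance operators of multivariate nonstationary time series. *Bernoulli* 30.

Lu, J., Kolar, M. and Liu, H. (2018). Post-regularization inference for time-varying nonparanormal graphical models. *J. Mach. Learn. Res.* 18.

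Meinshausen, N. and Bühlmann, P. (2006). High-dimensional graphs and variable selection with the Lasso. *Ann. Statist.* 34.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. 1206. Springer.

Teicher, H. (1960). On the mixture of distributions. *Ann. Math. Statist.* 31.

White, H. (1980). A heteroskedasticity-consistent covariance matrix estimator and a direct test for heteroskedasticity. *Econometrica* 48.

Xu, M., Chen, X. and Wu, W. B. (2020). Estimation of dynamic networks for high-dimensional nonstationary time series. *Entropy* 22.

Zhou, S., Lafferty, J. and Wasserman, L. (2010). Time varying undirected graphs. *Mach. Learn.* 80.

## Appendix A. A concentration inequality

We use the following form of the Maurey–Pisier inequality (Pisier, 1986). If $G$ is Gaussian with any mean and with covariance at most $M'I$, and $f$ is locally Lipschitz and integrable, then for $q\ge2$
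$$
\|f(G)-Ef(G)\|_{L^q}\lesssim\sqrt{M'q}\,\big\|\,|\nabla f(G)|\,\big\|_{L^q}. \tag{A.1}
$$

**Lemma A.1.** Let $G=(G_1,\dots,G_m)$ be jointly Gaussian, with $m\le n$ and covariance at most $M'I$. Let the $f_r$ be smooth functions such that, for all $r$ and all $q\ge2$,
$$
\frac1m\sum_rE|\nabla f_r(G_r)|^2\le\sigma_1^2,\qquad 
\big\|\,\|\nabla^2f_r(G_r)\|_{\rm op}\big\|_{L^q}\le\sigma_2q^2 .
$$
For any fixed $A'\ge1$, with probability at least $1-e^{-A'\lambda}$,
$$
\Big|\frac1m\sum_r\{f_r(G_r)-Ef_r(G_r)\}\Big|\lesssim\sigma_1\sqrt{\lambda/m}+\sigma_2\lambda^3/m .
$$
The constant depends on $M'$ and $A'$.

**PROOF** Let $f=m^{-1}\sum_rf_r$ and $q=A'\lambda\ge\log m$. Apply (A.1) to $f$ and then to $|\nabla f|$. This gives
$$
\|f-Ef\|_{L^q}\lesssim\sqrt q\,E|\nabla f|+q\,\big\|\,\|\nabla^2f\|_{\rm op}\big\|_{L^q}.
$$
We have $E|\nabla f|\le\sigma_1/\sqrt m$. The Hessian is block diagonal, so the last norm is at most $m^{1/q}\sigma_2q^2/m\le e\sigma_2q^2/m$. Markov's inequality completes the proof. □

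The lemma applies to time averages of functions of a fixed number $k$ of shifted coordinates $X^{(b)}_{t+j}$. Each coordinate sequence has covariance at most $MI$, so their concatenation has covariance at most $kMI$. Every union bound below involves $e^{O(\lambda)}$ events and is absorbed by the choice of $A'$.

## Appendix B. Proofs for Section 3

### PROOF of Theorem 3.1

Write $\operatorname{var}$ and $\operatorname{cov}$ for the variance and covariance over time that correspond to $\langle\cdot\rangle$. Note that $\tau(\lfloor N/2\rfloor)^2+N/n\lesssim\eta$.

**Step 1: reduction to population moments.** By Lemma A.1, with high probability every average $\langle\cdot\rangle$ of a product of two or four variables $X^{(b)}_{t+j}$, $|j|\le N$, lies within $O(\eta)$ of its mean. We work on this event. By multilinearity and the $\ell_1$ constraint, the same bound holds for products involving $u\cdot X_t$, uniformly over $u\in\mathcal U_a$. We may therefore treat $\widehat u=\widehat u_a$ as fixed when computing moments.

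Put
$$
v(t)=\operatorname{Var}(\widehat u\cdot X_t),\qquad w_b(t)=\operatorname{Var}(X_t^{(b)}),\qquad 
c_{b,j}(t)=\operatorname{Cov}(\widehat u\cdot X_t,X^{(b)}_{t+j}).
$$
These functions are bounded, and $v\ge1/M$. The Gaussian fourth-moment formula gives
$$
T_a=3\operatorname{var}(v)+O(\eta),\qquad 
T_{a;b,j}=\operatorname{cov}\big(v,w_b(\cdot+j)\big)+2\langle c_{b,j}^2\rangle+O(\eta). \tag{B.1}
$$

**Step 2: the fitted regression.** Let $u^\circ(t)=\theta_a(t)/\theta_{aa,0}(t)$, and note that $\theta_{aa,0}(t)\in[1/M,M]$. By (2.1), $u^\circ(t)\cdot X_t$ is uncorrelated with every variable except $X_t^{(a)}$. Hence, for $u\in\mathcal U_a$,
$$
\operatorname{Var}(u\cdot X_t)=\frac1{\theta_{aa,0}(t)}+q_t(u),\qquad 
q_t(u)=\operatorname{Var}\{(u-u^\circ(t))\cdot X_t\}\asymp\|u-u^\circ(t)\|_2^2 .
$$
For the same reason, $\sum_{(b,j)\ne(a,0)}c_{b,j}(t)^2\le M^2\|\widehat u-u^\circ(t)\|_2^2$.

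Let $\bar\theta_a$ be the average of $\theta_a(1),\dots,\theta_a(n)$, and put $\Psi_a=\sum_{b,j}\operatorname{sd}(\theta_{ab,j})^2$. Let $u^*$ be $\bar\theta_a/\bar\theta_{aa,0}$ restricted to $|j|\le N$. Then $u^*\in\mathcal U_a$ and
$$\|u^*-u^\circ(t)\|_2\lesssim\|\bar\theta_a-\theta_a(t)\|_2+\tau(N).$$
Since $\widehat u$ minimises the empirical second moment, $\langle q_t(\widehat u)\rangle\le\langle q_t(u^*)\rangle+O(\eta)$. Therefore
$$
\langle q_t(\widehat u)\rangle+\sum_{(b,j)\ne(a,0)}\langle c_{b,j}^2\rangle\lesssim\Psi_a+\eta. \tag{B.2}
$$

**Step 3: proof of (i).** If $a\notin\mathcal S$, then $\Psi_a=0$, and $v(t)$ is a constant plus $q_t(\widehat u)$. Since $0\le q_t\lesssim1$, both $\operatorname{var}(v)$ and $|\operatorname{cov}(v,w_b(\cdot+j))|$ are $O(\langle q_t\rangle)$. By (B.1) and (B.2), all the statistics are $O(\eta)$. So $a\notin\widehat{\mathcal S}$ for large $A$.

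Also, $\|\widehat u-u^\circ\|_2^2\lesssim\eta$ and $\langle Z_t^2\rangle=1/\theta_{aa,0}+O(\eta)$. These two bounds give the second claim.

**Step 4: proof of (ii).** Suppose $a\notin\widehat{\mathcal S}$. By (B.1), for $(b,j)\ne(a,0)$ and $|j|\le N$,
$$
\operatorname{var}(v)\lesssim\eta,\qquad \big|\operatorname{cov}(v,w_b(\cdot+j))+2\langle c_{b,j}^2\rangle\big|\lesssim\eta. \tag{B.3}
$$
Let $\bar c$ be the maximum of $\langle c_{b,j}^2\rangle^{1/2}$ over these $(b,j)$. We claim that
$$
V_a\lesssim\bar c+\eta^{1/2}. \tag{B.4}
$$

Put $g_{b,j}(t)=c_{b,j}(t)-\langle v\rangle1\{(b,j)=(a,0)\}$. Since $v=\sum_{b,j}\widehat u_{b,j}c_{b,j}$, we have
$$g_{a,0}=v-\langle v\rangle-\sum_{(b,j)\neq(a,0)}\widehat u_{b,j}c_{b,j}.$$
Thus $\langle g_{b,j}^2\rangle^{1/2}\lesssim\bar c+\eta^{1/2}$ for all $b$ and all $|j|\le N$.

By (2.1), $\widehat u_{b,j}=\operatorname{Cov}(\widehat u\cdot X_t,Y^{(b)}_{t+j})$. Expanding $Y^{(b)}_{t+j}$ and using the symmetry of $D$ gives
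$$
\widehat u_{b,j}-\langle v\rangle\theta_{ab,j}(t)=\sum_{b',j'}\theta_{bb',j'}(t+j)\,g_{b',j+j'}(t).
$$
Let $|j|\le N/2$. By Minkowski's inequality and Assumption 2.2, the terms with $|j'|\le N/2$ have total root mean square $O(\bar c+\eta^{1/2})$. The other terms contribute $O(\tau(\lfloor N/2\rfloor))$.

So $\theta_{ab,j}$ is within $O(\bar c+\eta^{1/2})$ of the bounded constant $\widehat u_{b,j}/\langle v\rangle$, in root mean square over $N<t\le n-N$. The omitted time points add $O(N/n)$ to the mean square. For $|j|>N/2$ we simply have $|\theta_{ab,j}|\le\tau(\lfloor N/2\rfloor)$. This proves (B.4).

By (B.3) and the Cauchy–Schwarz inequality, $\bar c^{\,2}\lesssim\eta^{1/2}$. Together with (B.4), this proves (ii).

**Step 5: proof of (iii).** By Assumption 2.3 and the Schur test, shifting both time indices of $D$ by $l$ changes it by at most $2K(|l|/n)^s$ in operator norm. Taking inverses gives
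$$|w_b(t+l)-w_b(t)|\le2KM^2(|l|/n)^s.$$

Let $(b,j)$ attain $\bar c$, and let $1\le J\le N$. At least $J$ lags $j'$ satisfy $|j'|\le N$, $|j'-j|\le J$ and $(b,j')\neq(a,0)$. By (B.2), one of them has $\langle c_{b,j'}^2\rangle\lesssim(\Psi_a+\eta)/J$. Subtracting the relations (B.3) for $j$ and $j'$ gives
$$
\bar c^{\,2}\lesssim\Psi_a/J+\eta+\eta^{1/2}(J/n)^s .
$$
Assumption 2.4 gives $\Psi_a\le6d\ell V_a^2+\tau(\ell)^2$. By (B.4), there is then a constant $C_2\ge1$ such that
$$
V_a^2\le C_2\big\{d\ell V_a^2/J+\tau(\ell)^2+\eta+\eta^{1/2}(J/n)^s\big\}.
$$
Take $J=\lceil2C_2d\ell\rceil$, which is at most $N$ for large $n$. The first term on the right is absorbed by the left side, and (iii) follows. □

### PROOF of Theorem 3.2

**Step 1: the weighted moments.** Fix $a,B,j$, put $\omega=\log n$, and let $k=\dim R_t$. Then
$$\Omega_t=(2\pi)^{-k}\int_{[-\omega,\omega]^k}e^{iz'R_t}\,dz.$$
Let $g$ be a monomial of degree at most four. The function $z\mapsto E[g(x_t,y_t)e^{iz'R_t}]$ is a polynomial of degree at most four, with bounded coefficients, multiplied by $\exp\{-z'\operatorname{Var}(R_t)z/2\}$. Its integral outside the cube is therefore $O(e^{-\omega^2/(4M)})=O(1/n)$. Fourier inversion gives
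$$
E[\Omega_tg(x_t,y_t)]=\pi_t\,E[g(x_t,y_t)\mid R_t=0]+O(1/n),
$$
where $\pi_t\asymp1$ is the density of $R_t$ at zero.

The derivatives of $\Omega_t$ of order at most two are $O(\omega^{k_0+2})$. So Lemma A.1 applies with $\sigma_1,\sigma_2\lesssim\omega^{k_0+2}$. With high probability, for all $a,B,j,g$,
$$
\widehat E[g]=\frac{\sum_t\pi_tE[g(x_t,y_t)\mid R_t=0]}{\sum_t\pi_t}+O(\eta').
$$

Given $R_t=0$, the pair $(x_t,y_t)$ is centred Gaussian with covariance
$$\Xi_t=\begin{pmatrix}v_t&c_t\\c_t&w_t\end{pmatrix},$$
whose eigenvalues lie in $[1/M,M]$. Up to $O(\eta')$, the three statistics in (3.1) therefore equal
$$
3\operatorname{var}_\pi(v),\qquad3\operatorname{var}_\pi(w),\qquad\operatorname{cov}_\pi(v,w)+2\operatorname{var}_\pi(c). \tag{B.5}
$$
Here the moments are taken over time with weights proportional to $\pi_t$.

**Step 2: sets that contain the neighbours.** Suppose $B$ contains all neighbours of $a$, and put
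$$
P_t=\begin{pmatrix}\theta_{aa,0}(t)&\theta_{aa,j}(t)\\\theta_{aa,j}(t)&\theta_{aa,0}(t+j)\end{pmatrix}.
$$
The vector $(Y^{(a)}_t,Y^{(a)}_{t+j})'$ equals $P_t(x_t,y_t)'$ plus a linear function of $R_t$. By (2.1), it is independent of $R_t$ and has covariance $P_t$. Hence $\Xi_t=P_t^{-1}$.

**Step 3: the two inclusions.** If $a\notin\mathcal L$, take $B_0$ to be the neighbours of $a$. For every $B_1$, the matrix $\Xi_t$ is then constant, so the quantities in (B.5) vanish. Thus $a\notin\widehat{\mathcal L}$ for large $A$.

If $a\notin\widehat{\mathcal L}$, take the minimising $B_0$ and let $B_1$ be the neighbours of $a$. The first two quantities in (B.5) are $O(\eta')$. By the Cauchy–Schwarz inequality, the third then gives $\operatorname{var}_\pi(c)\lesssim\eta'$.

Inversion is Lipschitz on matrices with eigenvalues in $[1/M,M]$, and $\pi_t\asymp1$. So $P_t$ is within $O(\sqrt{\eta'})$ of a constant matrix in root mean square. This bounds $\operatorname{sd}(\theta_{aa,j})$ for $0\le j\le L$, since the omitted endpoints add only $O(1/n)$ to the mean square. Negative lags follow from $\theta_{aa,-j}(t)=\theta_{aa,j}(t-j)$. Hence $V_{aa}\lesssim\sqrt{\eta'}$. □

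## Appendix C. Proofs for Section 4

### PROOF of Theorem 4.1

Write $\rho=\rho(h)$, and let $t_r$ be the first time point of cell $r$. We have $(\lambda/H)^{1/2}=(H/n)^s$ and $mh\asymp n$. For small $c_0$ we also have $\lambda^5\le\min(H,m)$. In particular,
$$
\lambda^3/n\lesssim\{\lambda/(nh)\}^{1/2}\le\rho^2. \tag{C.1}
$$

**Step 1: the pilot.** Let $\Sigma_r=E\widehat\Sigma_r$, so that $\Sigma_r\ge M^{-1}I$. By Lemma A.1, with high probability all entries of all the matrices $\widehat\Sigma_r-\Sigma_r$ are $O(\varepsilon)$.

Let $u$ be $\theta_a(t_r)$ restricted to $|j|\le h$. For every $t$ used in $\widehat\Sigma_r$, we have $\|\theta_a(t)-u\|_1\lesssim\varepsilon$, and $E[U_tY_t^{(a)}]=\mathbf 1_a$ by (2.1). Hence $\|\Sigma_ru-\mathbf 1_a\|_\infty\lesssim\varepsilon$, and $u$ is feasible for large $A$. It follows that $\|\widehat u_{a,r}\|_1\le\|u\|_1\le K$.

Put $\delta=\widehat u_{a,r}-u$. Then $\|\Sigma_r\delta\|_\infty\lesssim\varepsilon$, and so
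$$\|\delta\|_2^2\le M\,\delta'\Sigma_r\delta\lesssim\varepsilon\|\delta\|_1.$$
Let $S$ consist of the pairs $(b,j)$ with $|j|\le\min(\ell,h)$ and $b$ equal or adjacent to $a$. The inequality $\|u+\delta\|_1\le\|u\|_1$ gives
$$
\|\delta\|_1\le2\|\delta_S\|_1+2\|u_{S^c}\|_1\lesssim(d\ell\varepsilon\|\delta\|_1)^{1/2}+\tau(\ell).
$$
Thus $\|\delta\|_1\lesssim\Delta$. Since $\Delta\ge\varepsilon$, we conclude that
$$
\|\widehat u_{a,r}-\theta_a(t)\|_1\lesssim\Delta\qquad\text{for all $t$ in cell }r. \tag{C.2}
$$

**Step 2: conditioning on the training data.** Let $\mathcal F$ be generated by the observations in blocks 1–3 of all cells. A star denotes conditioning on $\mathcal F$. Conditionally, $X$ is Gaussian with covariance at most $MI$.

Call an index $i=(a,t)$ a *test site* if $t$ lies in blocks 4–10 of a cell. By (2.1), the variables $Y_i$ at test sites are jointly independent of $\mathcal F$. So they have conditional mean zero, and (2.1) still holds for them conditionally.

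Write $\widehat Y_i=Y_i+e_i$, where $e_i=(\widehat u_{a,r}-\theta_a(t))\cdot X_t$. Let $\widehat D_{il}$ be the coefficient of $X_l$ in $\widehat Y_i$. For test sites $i$ and $l$, we have $\operatorname{Cov}^*(Y_l,e_i)=\widehat D_{il}-D_{il}$. By (C.2), $\operatorname{Cov}^*(e_i,e_l)=O(\Delta^2)$. Therefore
$$
\operatorname{Cov}^*(\widehat Y_i,\widehat Y_l)=\widehat D_{il}+\widehat D_{li}-D_{il}+O(\Delta^2). \tag{C.3}
$$

Next we bound the conditional means. Each $E^*X_l$ is centred Gaussian with variance at most $M$. So with high probability it is $O(\sqrt\lambda)$ at all observed sites. The part of $e_i$ at lags beyond $h$ has deterministic coefficients, and its conditional mean is centred Gaussian with variance at most $M\tau(h)^2$. A union bound and (C.2) give
$$
\max_i|E^*\widehat Y_i|=\max_i|E^*e_i|\lesssim\sqrt\lambda\,\Delta\le\rho^{1/2}, \tag{C.4}
$$
where the maximum is over test sites. All events used so far are $\mathcal F$-measurable, and we now work conditionally on them.

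Fix $(a,b,j)$. By (C.3) and (C.4), $E^*\xi_t=\theta_{ab,j}(t)+O(\rho)$. With $x_r=\theta_{ab,j}(t_r)$, Assumption 2.3 then gives
$$
E^*\bar\xi_r=x_r+O(\rho),\qquad E^*\bar\xi'_r=x_r+O(\rho). \tag{C.5}
$$

The factors $\widehat Y_i$ in $\bar\xi_r$ lie in blocks 4–6, and the factors $\widehat Y_l$ in $\bar\xi_r'$ lie in blocks 8–10. Such sites are more than $h$ apart, so $\widehat D_{il}=\widehat D_{li}=0$ and $|D_{il}|\le\tau(h)$. By (C.3), their conditional covariance is $O(\rho)$.

For Gaussian variables, each term in $\operatorname{Cov}(G_1G_2,G_3G_4)$ is either a product of two cross-covariances or a product of one cross-covariance and two means. With (C.4), this gives
$$
|\operatorname{Cov}^*(\bar\xi_r,\bar\xi_r')|\lesssim\rho^2. \tag{C.6}
$$

**Step 3: fluctuations.** Within a cell, $\widehat Y^{(a)}$ is obtained from the data of that cell by a filter of $\ell_1$ norm at most $K$. The cells are disjoint. So the vector of $\widehat Y^{(a)}_t$ over all test times has conditional covariance at most $K^2MI$.

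Let $G_r$ list $\widehat Y_t^{(a)}$ and $\widehat Y^{(b)}_{t+j}$ for $t\in I_{r,5}\cup I_{r,9}$. Then $(G_r)_r$ has conditional covariance at most $2K^2MI$ and bounded means.

Put $\zeta_r=\bar\xi_r-E^*\bar\xi_r$, and define $\zeta_r'$ in the same way. These are quadratic functions of $G_r$, and their Hessians have operator norm $1/h$. Minkowski's inequality and (A.1) give, conditionally,
$$
\big\|\,|\nabla\zeta_r|\,\big\|_{L^q}\lesssim\sqrt{q/h},\qquad\|\zeta_r\|_{L^q}\lesssim q/\sqrt h,
$$
and likewise for $\zeta_r'$.

Write $\|y\|^2=m^{-1}\sum_ry_r^2$. For a bounded $\mathcal F$-measurable vector $y$, apply Lemma A.1 to $y_r\zeta_r$, with $\sigma_1\lesssim\|y\|/\sqrt h$ and $\sigma_2\lesssim1/h$. Apply it also to $\zeta_r\zeta_r'$, with $\sigma_1,\sigma_2\lesssim1/h$. Using (C.1) and (C.6), we obtain with high probability
$$
\Big|\frac1m\sum_ry_r\zeta_r\Big|+\Big|\frac1m\sum_ry_r\zeta_r'\Big|\lesssim\rho\|y\|+\rho^2,\qquad 
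\Big|\frac1m\sum_r\zeta_r\zeta_r'\Big|\lesssim\rho^2. \tag{C.7}
$$
We use (C.7) for five choices of $y$: the constant vector $1$, the two vectors of conditional means in (C.5), and their centred versions. We take a union bound over these choices and over $(a,b,j)$.

**Step 4: the weights.** Expand $Q_{ab,j}$ and $Q^\circ_{ab,j}$ around the conditional means. By (C.5) and (C.7),
$$
\big|Q_{ab,j}-\|x\|^2\big|\lesssim\rho\|x\|+\rho^2,\qquad 
\big|Q^\circ_{ab,j}-\|x-\bar x\|^2\big|\lesssim\rho\|x-\bar x\|+\rho^2,
$$
where $\bar x$ is the mean of the $x_r$. An inequality $|Q-\sigma^2|\lesssim\rho\sigma+\rho^2$ implies $|Q_+^{1/2}-\sigma|\lesssim\rho$. This is seen by treating $\sigma\le\rho$ and $\sigma>\rho$ separately.

Finally, the step functions $z\mapsto\theta_{ab,j}(\lceil nz\rceil)$ and $z\mapsto x_{\lceil mz\rceil}$ on $(0,1]$ differ by $O((h/n)^s)$ uniformly. Hence $\|x\|$ and $\|x-\bar x\|$ are within $O(\rho)$ of $\operatorname{rms}(\theta_{ab,j})$ and $\operatorname{sd}(\theta_{ab,j})$. Lags with $|j|>h$ affect $W_{ab}$ and $V_{ab}$ by at most $\tau(h)$. This proves the theorem. □

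### PROOF of Corollary 4.1

In both parts $h\le H$ for large $n$, and
$$
(h_*/n)^s=\{\lambda/(nh_*)\}^{1/4}=(\sqrt\lambda/n)^{2s/(4s+1)}.
$$

In (i), $\tau(h)=0$. Taking $\ell=L$ gives $\lambda\Delta^2\lesssim\lambda d^2(\lambda/n)^{2s/(2s+1)}$. This is negligible for small $c_0$, because $2s/(2s+1)>2s/(4s+1)$.

In (ii), $\tau(h)\lesssim n^{-9/10}$, so $\varepsilon\asymp(\lambda/n)^{1/3}$. Taking $\ell=\lceil(d\varepsilon)^{-1/(1+\kappa)}\rceil$ gives
$$\lambda\Delta^2\lesssim\lambda(d^3\lambda/n)^{2\kappa/(3+3\kappa)}.$$
The exponent exceeds $2/5$ if $\kappa>3/2$, and equals $2/5$ if $\kappa=3/2$. □

## Appendix D. Proofs for Section 5 and of Theorem 2.1

### PROOF of Lemma 5.1

The average of $\exp(z_1\cos\varphi+z_2\sin\varphi)$ over $\varphi$ is $\sum_{k\ge0}(z_1^2+z_2^2)^k/(4^kk!^2)$. So the characteristic function of $P(\alpha,\beta,\gamma)$ at $(x,y)$ is
$$
e^{-(x^2+y^2)/2}\sum_{k\ge0}\frac{\{\alpha^2x^4+\beta^2y^4+(4\gamma^2-2\alpha\beta)x^2y^2\}^k}{16^k\,k!^2}. \tag{D.1}
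$$
For both laws in (i), the expression in braces is $\beta^2(x^2+y^2)^2$. This proves (i).

In (ii), the cross term in (D.1) vanishes. Let $f_\alpha$ be the density of $P(\alpha,\beta,\sqrt{\alpha\beta/2})$, and let $\phi$ be the standard bivariate normal density. Let $\mathrm{He}_k$ be the Hermite polynomials, whose squared Gaussian norm is $k!$. Inverting (D.1) gives
$$
\frac{f_\alpha}{\phi}=\sum_{i,j\ge0}a_{ij}\,\mathrm{He}_{4i}(x)\mathrm{He}_{4j}(y),\qquad 
a_{ij}=\frac{\alpha^{2i}\beta^{2j}}{16^{i+j}(i+j)!\,i!\,j!}.
$$
Since $(i+j)!\ge i!\,j!$ and $(4i)!\le256^i\,i!^4$, we have
$$a_{ij}^2(4i)!(4j)!\le\alpha^{4i}\beta^{4j}.$$
The series therefore converges in $L^2(\phi)$, which justifies the inversion.

The terms with $i=0$ make up $f_0/\phi$. Also $f_0\ge\phi/3$, because half of the mixture components have second variance in $[1,9/8]$. Hence
$$
\int\frac{(f_\alpha-f_0)^2}{f_0}\le3\sum_{i\ge1,\,j\ge0}\alpha^{4i}\beta^{4j}\le4\alpha^4. \qquad\square
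$$

### PROOF of Theorem 2.1(i)

For $s\ge1/4$, threshold $\widehat W_{ab}$ and $\widehat V_{ab}$, and apply Theorem 4.1 with Corollary 4.1(i). This handles all three targets. The same argument handles $\mathcal G$ for $0<s<1/4$. For $\mathcal G$ and $s=0$, the claim is trivial with $C_1>K$.

For $s<1/4$, Theorem 3.2 handles $\mathcal L$. Theorem 3.1(iii) with $\ell=L$ handles $\mathcal S$. Its term $(\lambda/n)^{1/4}$ is dominated by the first term once $\lambda\le n^{1-4s}$. □

### PROOF of Theorem 2.1(ii)

**Reduction to one pair.** Group the nodes into $\lfloor p/2\rfloor$ independent pairs, and let any remaining node be standard white noise. Each pair is independent over time, with a random covariance path $\Sigma_1,\dots,\Sigma_n$ that is extended as a constant on either side. In every construction below, $\|\Sigma_t-I\|_{\rm op}\le1/4$. So Assumptions 2.1, 2.2 and 2.4 hold, and the series has order $L$.

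We will specify a null prior and an alternative prior for one path. Let $\mathbb Q_0$ and $\mathbb Q_1$ be the resulting laws of the sample from one pair. Under $\mathbb P_0$, all pairs draw their paths independently from the null prior. Under $\mathbb P_1$, one uniformly chosen pair uses the alternative prior instead.

If $1+\chi^2(\mathbb Q_1\|\mathbb Q_0)\le p^{1/100}$, then independence of the pairs gives
$$
\chi^2(\mathbb P_1\|\mathbb P_0)=\frac{\chi^2(\mathbb Q_1\|\mathbb Q_0)}{\lfloor p/2\rfloor}\le\frac{(p-1)/100}{(p-1)/2}=\frac1{50}.
$$
The total variation distance is then below $0.08$.

In each construction, with probability $1-o(1)$, the series is suitably separated and the target takes one fixed value under $\mathbb P_0$ and a different value under $\mathbb P_1$. Every estimator therefore has worst-case error probability at least $0.46-o(1)$, which exceeds $2/5$. Below, $c>0$ is a small constant.

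**The case $s<1/4$.** Use (5.1) with independent uniform angles $\varphi_t$. Put
$$
\alpha=c(\log p/n)^{1/4},\qquad\beta=cn^{-s}.
$$
Then $\alpha\le\beta$ for small $c_0$. Choose the three parameters in (5.1) as follows.

| Target | Null | Alternative |
|---|---|---|
| $\mathcal G$ | $(-\beta,\beta,0)$ | $(\beta,\beta,\beta)$ |
| $\mathcal S$ | $(0,\beta,0)$ | $(\alpha,\beta,\sqrt{\alpha\beta/2})$ |
| $\mathcal L$ | $(0,0,0)$ | $(\alpha,0,0)$ |

The entries of $\Sigma_t^{-1}$ vary by $O(cn^{-s})$, so Assumption 2.3 holds for small $c$. By Lemma 5.1, $\mathbb Q_0=\mathbb Q_1$ in the first row. In the other two rows,
$$1+\chi^2(\mathbb Q_1\|\mathbb Q_0)\le e^{4n\alpha^4}\le p^{1/100}.$$

It remains to check the separation. Each of the four arcs $\{\pm\sin\varphi\ge1/2\}$ and $\{\pm\cos\varphi\ge1/2\}$ has probability $1/3$. By Hoeffding's inequality, with probability at least $1-2pe^{-n/72}$, each arc contains at least $n/4$ of the angles of every pair. On this event the following hold.

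- In the first row, the null has no edges and both self-loops have $V_{aa}\gtrsim\beta$. Under the alternative, $\det\Sigma_t=1-\beta^2$, and all four entries of $\Sigma_t^{-1}$ have standard deviation $\gtrsim\beta$.
- In the second row, under the null only the second node of each pair is in $\mathcal S$, and it has $V_a\gtrsim\beta$. Under the alternative, the off-diagonal entry of $\Sigma_t^{-1}$ is $-\sqrt{\alpha\beta/2}\,\sin\varphi_t/\det\Sigma_t$. So both nodes have $V_a\gtrsim\sqrt{\alpha\beta}$.
- In the third row, $\mathcal L$ is empty under the null. Under the alternative, the first node has $V_{aa}\gtrsim\alpha$ and the second is stationary.

These separations are of order $\rho_{\mathcal G}(\log p)$, $\rho_{\mathcal S}(\log p)$ and $\rho_{\mathcal L}(\log p)$, as required.

**The case $s\ge1/4$.** Under the null, let $\Sigma_t=I$. For the alternative, put
$$
h=8\big\lceil(n^{4s-1}\log p)^{1/(4s+1)}\big\rceil,\qquad\psi=c(h/n)^s .
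$$
Let $\psi_t=\psi\operatorname{dist}(t,h\mathbb Z)/h$ for $t\le h\lfloor n/h\rfloor$, and let $\psi_t=0$ afterwards. With independent random signs $\epsilon_r$ and $z=(1,1)'/\sqrt2$, set
$$
\Sigma_t=I+\vartheta_tzz',\qquad\vartheta_t=\epsilon_{\lceil t/h\rceil}\psi_t .
$$
Then $\Sigma_t^{-1}=I-\vartheta_t(1+\vartheta_t)^{-1}zz'$. We have
$$|\vartheta_t-\vartheta_{t'}|\le\psi\min(1,|t-t'|/h)\le c(|t-t'|/n)^s,$$
so Assumption 2.3 holds for small $c$.

In each block of length $h$, at least a quarter of the points have $|\vartheta_t|\le\psi/8$, and at least a quarter have $|\vartheta_t|\ge3\psi/8$. All four entries of $\Sigma_t^{-1}$ therefore have standard deviation $\gtrsim\psi$. Thus all three targets change, with separation of order $(\sqrt{\log p}/n)^{2s/(4s+1)}$.

Under $N(0,1)$, the product of the likelihood ratios of $N(0,1+\vartheta)$ and $N(0,1+\vartheta')$ has mean $(1-\vartheta\vartheta')^{-1/2}$. Let $\vartheta'_t$ use an independent copy of the signs. Since $-\frac12\log(1-x)\le x/2+x^2$ for $|x|\le1/2$,
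$$
1+\chi^2(\mathbb Q_1\|\mathbb Q_0)=E\prod_t(1-\vartheta_t\vartheta_t')^{-1/2}
\le e^{n\psi^4}\cosh(h\psi^2/2)^{n/h}\le e^{2nh\psi^4}.
$$
Finally, $nh\psi^4\lesssim c^4\log p$. So the right side is at most $p^{1/100}$ for small $c$, which completes the proof. □
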